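\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bn}{\mathbf N}
\newcommand{\bu}{\mathbf U}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ps}{\mathsf p}
\newcommand{\tr}{\mathsf t}

\begin{document}

\title[Resolutions of Kirillov--Reshetikhin modules]{Resolutions of Kirillov--Reshetikhin modules for current and twisted current algebras of Kac--Moody type}
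\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Chari and Moura \cite{CM} introduced the graded Kirillov--Reshetikhin modules $KR(m\omega_i)$ for the current and twisted current algebras of a classical simple Lie algebra. Their main theorem computes the graded character, and embeds $KR(m\omega_i)$ in a tensor product of the fundamental modules, those with $m\le \check d_i$. Here we extend the embedding to every symmetrizable generalized Cartan matrix, and we continue it to a resolution. When $\check d_i=1$, the resolution is the exact sequence
$$0\to KR(m\omega_i)\to\bigoplus_{m_1+m_2=m}KR(m_1\omega_i)\otimes KR(m_2\omega_i)\to\cdots\to KR(\omega_i)^{\otimes m},$$
whose $\ell$-th term is a sum over the compositions of $m$ into $\ell$ positive parts. It follows that the image of the embedding is cut out by conditions on pairs of adjacent factors, and that the algebra $\bigoplus_k KR(k\check d_i\omega_i)^*$ is Koszul. The theorem holds for a larger family of modules, which in untwisted finite type consists of all fusion products of Kirillov--Reshetikhin modules.

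Outside finite type there is a choice of current algebra. We use the one given by the relations of Moody, Rao and Yokonuma \cite{MRY}, an extension of $\lie g\otimes\bc[t]$, together with a twisted version of it. Our second theorem shows that an extension is needed. For $\lie g\otimes\bc[t]$ itself, finitely many of the modules $KR(m\omega_i)$ suffice for an embedding theorem \emph{if and only if} $\lie g$ is finite--dimensional.

In finite type much has been proved since \cite{CM}. The modules were identified with affine Demazure modules \cite{FL,CV,KV1}, embeddings of Demazure modules were obtained in \cite{KV2}, and the characters and presentations of fusion products were found in \cite{AK,DK,N1,N2}. In finite type, and for $m$ divisible by $\check d_i$, our resolution expresses the Koszul property of a Schubert variety. That is a familiar consequence of Frobenius splitting (cf.\ \cite{IM,Bez}), and we claim no novelty for it. These methods use the affine algebra of $\lie g$ and its flag varieties, and do not apply to a general Kac--Moody algebra. There the closest work we know is on level one Weyl modules in affine type: Kodera \cite{Ko} computed their characters for toroidal algebras, and Chari and Le \cite{CL} showed that for $\lie g\otimes\bc[t]$ they are evaluation modules.

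Our proof uses the realization of dual modules by rational functions, due to Feigin and Stoyanovsky \cite{FS} and developed in \cite{AK,N2}. The lower bound follows Georgiev's use of tensor products of level one vertex representations \cite{Ge}. We apply these ideas to a module induced to the loop algebra and obtain a basis of standard products. We then show that this basis obeys a straightening law to which Priddy's argument \cite{P} applies, and descend to the original module by a retraction. A character formula comes out along the way. It is a ratio of two fermionic sums, of the kind familiar from \cite{HKOTY} and from Hausel's formula for quiver varieties \cite{H}.

One case of \cite{CM}, the twisted current algebra of $\lie{sl}_{2n+1}$, is not covered by our theorem.

\section{Preliminaries}

\subsection{Notation}\label{not}
Let $\bz_+$ and $\bn$ denote the non--negative and the positive integers. Let $C=(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $I$ finite and totally ordered. We call the elements of $I$ \emph{colours}. Write $\alpha_i$ for the simple roots, $Q$ for the root lattice, $Q^+$ for its positive cone, and $\varepsilon_i(\alpha)$ for the coefficient of $\alpha_i$ in $\alpha\in Q$.

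Fix positive integers $d_i,\tau_i$, with the products $d_i\tau_i$ coprime, such that $b_{ij}=d_i\tau_ic_{ij}$ is symmetric. We assume that either all $\tau_i=1$ (the \emph{untwisted case}) or all $d_i=1$ (the \emph{twisted case}). Set
$$\check d_i=\lcm(d_j:j\in I)/d_i,\qquad \rho_{ij}=\lcm(\tau_i,\tau_j)/\tau_i,\qquad D_{ij}(z,w)=z^{\rho_{ij}}-w^{\rho_{ji}}.$$

Let $\tilde I=I\times\bn$. To $u=(i,a)\in\tilde I$ attach the interval $J_u=[(a-1)d_i,ad_i]$. For $u=(i,a)$ and $v=(j,b)$ put
$$\gamma_{uv}=\frac{c_{ij}\,|J_u\cap J_v|}{d_j\rho_{ij}}=\frac{b_{ij}\,|J_u\cap J_v|}{d_id_j\lcm(\tau_i,\tau_j)},$$
where $|\cdot|$ is the length. These numbers are integers, because $\gcd(d_i,d_j)$ divides $|J_u\cap J_v|$. They are symmetric in $u,v$, with $\gamma_{uu}=2$ and $\gamma_{uv}\le 0$ for $u\ne v$. Also $\gamma_{uv}=0$ for distinct $u,v$ of the same colour. We have $\sum_a\gamma_{(i,a),v}=c_{ij}/\rho_{ij}$ and
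\begin{equation}\label{Gamma}
\Gamma_{ij}(r,s):=\sum_{a\le r,\ b\le s}\gamma_{(i,a),(j,b)}=\begin{cases}2\min(r,s),& i=j,\\ -\min\left(s|c_{ij}|/\rho_{ij},\ r|c_{ji}|/\rho_{ji}\right),& i\ne j.\end{cases}
\end{equation}
The $p$-th \emph{block} is $\tilde I_p=\{(i,a):(p-1)\check d_i<a\le p\check d_i\}$. Translation identifies each block, with its matrix $\gamma$, with $\tilde I_1$, and $\gamma_{uv}=0$ if $u,v$ lie in different blocks.

A \emph{multipartition} is a family $\lambda=(\lambda_u)_{u\in\tilde I}$ such that each $\lambda_i=(\lambda_{i,1},\lambda_{i,2},\dots)$ is a partition. Transposition $\lambda^\tr$ and the dominance order $\trianglelefteq$ are taken colour by colour. For $0\le p\le p'$, let $\lambda[p,p']$ be the multipartition obtained by keeping the entries in the blocks $p+1,\dots,p'$ and translating them to the blocks $1,\dots,p'-p$.

\subsection{The current algebras}\label{curr}
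Let $\lie L$ be the complex Lie algebra generated by $x^\pm_{i,k},h_{i,k}$ ($i\in I$, $k\in\bz$) and a central element $K$, subject to
\begin{gather*}
[h_{i,k},h_{j,l}]=k\check d_ic_{ji}\delta_{k\tau_i+l\tau_j,0}K,\qquad [x^+_{i,k},x^-_{j,l}]=\delta_{ij}(h_{i,k+l}+k\check d_i\delta_{k+l,0}K),\\
[h_{i,k},x^\pm_{j,l}]=\begin{cases}\pm c_{ij}x^\pm_{j,\,l+k\tau_i/\tau_j},&\rho_{ij}\mid k,\\0,&\text{otherwise,}\end{cases}\\
[x^\pm_{i,k},x^\pm_{i,l}]=0,\qquad (\ad x^\pm_{i,0})^{1-c_{ij}}x^\pm_{j,l}=0\quad(i\ne j).
\end{gather*}
It is graded by $Q\times\bz$, with $x^\pm_{i,k}$ in degree $(\pm\alpha_i,k\tau_i)$. The \emph{current algebra} $\lie c$ is the subalgebra generated by the $x^\pm_{i,k},h_{i,k}$ with $k\ge0$. Let $\lie N$ be the subalgebra generated by all the $x^-_{i,k}$, and $\lie n$ the subalgebra generated by those with $k\ge 0$. We write
$$X_i(z)=\sum_{k\in\bz}x^-_{i,k}z^{-k-1},\qquad A_i(z)=\sum_{k\ge0}x^-_{i,k}z^{-k-1}.$$

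Let $\lie g$ be the Kac--Moody algebra of $C$ generated by $x_i^\pm,h_i$, without derivations. In the untwisted case $\lie c$ maps onto $\lie g[t]=\lie g\otimes\bc[t]$. If moreover $C$ is of untwisted affine type, then $\lie L$ is the toroidal algebra of \cite{MRY}. In finite type we recover the usual algebras.

\begin{lem} Let $C$ be indecomposable of finite type. In the untwisted case $\lie c\cong\lie g[t]$. In the twisted case with $C$ of type $B_n,C_n,F_4,G_2$, the algebra $\lie c$ is the twisted current algebra of $D_{n+1},A_{2n-1},E_6,D_4$ respectively.
\end{lem}
\begin{proof}
The usual generators of the loop algebra, averaged over the diagram automorphism in the twisted case, satisfy the relations with $K=0$. This gives a surjection from $\lie c$ to the stated algebra. The $Q$--degrees of $\lie c$ lie in $Q^+\cup-Q^+$. The operators $\ad x^\pm_{i,0}$ are locally nilpotent, so the Weyl group permutes the $Q$--degrees of $\lie c$ and of the kernel. In finite type every non--zero degree is therefore conjugate to a positive multiple of a simple root. The components of degree $0$ and $\alpha_i$ are spanned by generators with linearly independent images, and those of degree $r\alpha_i$, $r\ge2$, vanish. Hence the kernel is zero.
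\end{proof}

\subsection{Garland's identity}\label{gar}
Let $x^\pm,h$ be the standard basis of $\lie{sl}_2$, and put $A(z)=\sum_{k\ge0}(x^-\otimes t^k)z^{-k-1}$. The following goes back to \cite{Ga}.

\begin{lem} Let $y$ be a vector in an $\lie{sl}_2[t]$--module with $(x^+\otimes\bc[t])y=0$ and $(x^-)^{n+1}y=0$. Then for every $r\ge0$ the series
$$A(z)^r\,z^n\exp\Big(-\sum_{k>0}(h\otimes t^k)z^{-k}/k\Big)y$$
is a polynomial in $z$.
\end{lem}
\begin{proof} The Gauss decomposition of a $2\times2$ matrix gives, as formal series in $a,b$,
$$\exp(a\,x^+\otimes t)\exp(b\,x^-)y=\exp\Big(x^-\otimes\frac b{1+abt}\Big)\exp\big(h\otimes\log(1+abt)\big)y.$$
The coefficient of $a^sb^{s+r}$ on the right is $(-1)^s/r!$ times the coefficient of $z^{n-r-s}$ in the stated series. On the left it vanishes when $r+s>n$.
\end{proof}

\section{The Kirillov--Reshetikhin modules}

\subsection{The modules $KR(m\omega_i)$ and $V(\lambda)$}
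\begin{defn} For $i\in I$ and $m\in\bz_+$, the $\lie c$--module $KR(m\omega_i)$ has one generator $v$ and the relations
$$x^+_{j,k}v=0,\qquad h_{j,k}v=m\delta_{ij}\delta_{k,0}v,\qquad x^-_{j,\delta_{ij}}v=0,\qquad (x^-_{i,0})^{m+1}v=0,$$
for $j\in I$, $k\ge0$. For a multipartition $\lambda$, the $\lie c$--module $V(\lambda)$ has one generator $v$ and the relations
$$x^+_{j,k}v=0,\qquad h_{j,k}v=|\lambda_j|\delta_{k,0}v,\qquad z^{\lambda_{j,1}+\cdots+\lambda_{j,r}}A_j(z)^rv\ \text{ is a polynomial in $z$},$$
for $j\in I$, $k\ge0$, $r\ge1$.
\end{defn}
The first definition is that of \cite{CM}. The second is Naoi's presentation of the fusion products in untwisted finite type \cite[Theorem B]{N2}. In $KR(m\omega_i)$, applying $h_{j,k}$ shows that $x^-_{j,k}v=0$ for all $k\ge\delta_{ij}$. Hence
$$KR(m\omega_i)=V(\lambda)\quad\text{for}\quad \lambda_i=(1^m),\quad\lambda_j=0\ \ (j\ne i).$$

We have $V(\lambda)=\bu(\lie n)v$ and $V(0)=\bc$. Giving $v$ degree zero makes $V(\lambda)$ a graded module with finite--dimensional homogeneous components. We put $\ch V(\lambda)=\sum\dim V(\lambda)_{(-\beta,s)}e^{-\beta}q^s$. By the binomial formula, $v\mapsto v\otimes v$ defines \emph{canonical homomorphisms}
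\begin{equation}\label{can}
V(\lambda[p,p''])\to V(\lambda[p,p'])\otimes V(\lambda[p',p'']),\qquad p\le p'\le p''.
\end{equation}
They are coassociative.

\subsection{The main theorem}\label{main}
Let $\lambda$ be supported in the first $P$ blocks, $P\ge1$. For $1\le\ell\le P$ set
$$\mathcal C^\ell=\bigoplus_{0=p_0<p_1<\cdots<p_\ell=P}V(\lambda[p_0,p_1])\otimes\cdots\otimes V(\lambda[p_{\ell-1},p_\ell]).$$
Define $\mathcal C^\ell\to\mathcal C^{\ell+1}$ as the sum, over $j$ and over all ways of cutting the $j$-th interval in two, of $(-1)^j$ times the map \eqref{can} on the $j$-th factor. This is a complex of graded $\lie c$--modules with $\mathcal C^1=V(\lambda)$.

With $(x)_r=(1-x)\cdots(1-x^r)$ and $E(\pi)=\frac12\sum_{u=(i,a),\,v=(j,b)}\lcm(\tau_i,\tau_j)\gamma_{uv}\pi_u\pi_v$, put
$$Z_\lambda=\sum_{\pi}q^{-E(\pi)}\prod_{(i,a)\in\tilde I}\frac{(q^{\tau_i\lambda_{i,a}}e^{-\alpha_i})^{\pi_{i,a}}}{(q^{-\tau_i})_{\pi_{i,a}-\pi_{i,a+1}}}.$$
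The sum is over all multipartitions, and the coefficients are expanded in $q^{-1}$.

\begin{thm} Let $C$ be any symmetrizable generalized Cartan matrix. In both the untwisted and the twisted case the following hold.
\begin{enumerate}
\item $\ch V(\lambda)=Z_\lambda/Z_0$.
\item The canonical homomorphism $V(\lambda)\to V(\lambda[0,1])\otimes\cdots\otimes V(\lambda[P-1,P])$ is injective. In particular, if $m=\check d_im_0+m_1$ with $0\le m_1<\check d_i$, then
$$KR(m\omega_i)\hookrightarrow KR(\check d_i\omega_i)^{\otimes m_0}\otimes KR(m_1\omega_i).$$
\item The sequence $0\to V(\lambda)\to\mathcal C^2\to\cdots\to\mathcal C^P$ is exact.
\end{enumerate}
\end{thm}
In (iii) no surjectivity onto $\mathcal C^P$ is asserted. For $V(\lambda)=KR(m\omega_i)$ and $P=\lceil m/\check d_i\rceil$, every term is a direct sum of tensor products of Kirillov--Reshetikhin modules. Parts (i) and (ii) are proved in this section, and part (iii) in Section \ref{resol}.

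\subsection{The induced modules}\label{ind}
Choose an ordered homogeneous basis of a complement to $\lie n$ in $\lie N$, and let $S$ be the span of the ordered monomials in it. The PBW theorem gives $\bu(\lie N)=S\otimes\bu(\lie n)$, so
\begin{equation}\label{pbw}
\Ind V(\lambda):=\bu(\lie N)\otimes_{\bu(\lie n)}V(\lambda)=S\otimes V(\lambda).
\end{equation}
All duals below are graded duals. Put $B(\lambda)=(\Ind V(\lambda))^*$. Using the generator $v$, we regard $B(\lambda)$ as a subspace of the commutative algebra $\bu(\lie N)^*$, and $V(\lambda)^*$ as a subspace of $\bu(\lie n)^*$. The transpose of \eqref{can} is then multiplication in $\bu(\lie n)^*$. It also follows from \eqref{can} that
\begin{equation}\label{mult}
B(\lambda[p,p'])\,B(\lambda[p',p''])\subset B(\lambda[p,p'']).
\end{equation}
Restriction $\res:\bu(\lie N)^*\to\bu(\lie n)^*$ is an algebra homomorphism. By \eqref{pbw} it maps $B(\lambda)$ onto $V(\lambda)^*$.

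\subsection{An upper bound for $B(\lambda)$}\label{upb}
Fix $\beta=\sum n_i\alpha_i\in Q^+$, and take variables $z_1,\dots,z_N$ with colours $i_1,\dots,i_N$, of which $n_i$ have colour $i$. Let $\nu$ be a multipartition with $|\nu_i|=n_i$ for all $i$. For a function symmetric in the variables of each colour, let $\varphi_\nu$ be the following specialization: divide the variables of colour $i$ into groups of sizes $\nu_{i,1},\nu_{i,2},\dots$, and set all variables of the $c$-th group equal to $y_{i,c}$. Put
$$\Delta_{\lambda,\nu}=\prod_{(i,c)}y_{i,c}^{-\sum_{a\le\nu_{i,c}}\lambda_{i,a}}\prod_{(i,c)<(j,c')}D_{ij}(y_{i,c},y_{j,c'})^{\Gamma_{ij}(\nu_{i,c},\nu_{j,c'})},$$
where the pairs are ordered lexicographically. Let $R_\nu$ be the ring of polynomials in the $y_{i,c}$ that are invariant under permuting groups of the same colour and size.

Write $\nu'>\nu$ if $\nu'_i$ is lexicographically larger than $\nu_i$ for the first colour $i$ in which they differ. This total order refines $\trianglelefteq$.

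\begin{prop} Let $\xi\in B(\lambda)$ be supported in $Q$--degree $-\beta$.
\begin{enumerate}
\item The series $\xi(X_{i_1}(z_1)\cdots X_{i_N}(z_N))$ is the expansion in $|z_1|\gg\cdots\gg|z_N|$ of a rational function $f_\xi$, which does not depend on the order of the factors. Its denominator is a product of variables and of polynomials $D_{i_ki_l}(z_k,z_l)$ with $i_k\ne i_l$.
\item If $\varphi_{\nu'}(f_\xi)=0$ for all $\nu'>\nu$, then $\varphi_\nu(f_\xi)\in\Delta_{\lambda,\nu}R_\nu$.
\end{enumerate}
\end{prop}
The proof is given in Section \ref{pfupb}. The function $f_\xi$ determines $\xi$, and we write $\varphi_\nu(\xi)$ for $\varphi_\nu(f_\xi)$.

\subsection{An explicit construction for one block}\label{fock}
We adapt the vertex operators of \cite{FK,MRY}. Let $\kappa$ be a multipartition supported in $\tilde I_1$. In this subsection $u,v\in\tilde I_1$ have colours $i,j$.

Let $T$ be the algebra with invertible generators $\mathsf e_u$ and relations $\mathsf e_u\mathsf e_v=(-1)^{\gamma_{uv}}\mathsf e_v\mathsf e_u$. Put $F_\kappa=T\otimes\bc[h_{u,-k}:u\in\tilde I_1,\,k>0]$. Define operators $h_{u,k}$, $k\ge0$, on $F_\kappa$ by
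$$[h_{u,k},h_{v,l}]=k\rho_{ji}\gamma_{uv}\delta_{k\tau_i+l\tau_j,0},\qquad[h_{u,k},\mathsf e_v]=\delta_{k,0}\rho_{ij}\gamma_{uv}\mathsf e_v,\qquad h_{u,k}1=\delta_{k,0}\kappa_u1,$$
and set
$$X_u^\pm(z)=\sum_{k\in\bz}x^\pm_{u,k}z^{-k-1}=\exp\Big(\pm\sum_{k>0}\frac{h_{u,-k}}kz^k\Big)\exp\Big(\mp\sum_{k>0}\frac{h_{u,k}}kz^{-k}\Big)\mathsf e_u^{\pm1}z^{\pm h_{u,0}}.$$

\begin{prop} The formulas $x^\pm_{i,k}=\sum_{a\le\check d_i}x^\pm_{(i,a),k}$, $h_{i,k}=\sum_{a\le\check d_i}h_{(i,a),k}$ and $K=1$ make $F_\kappa$ an $\lie L$--module. The vector $1$ satisfies the defining relations of $V(\kappa)$.
\end{prop}
\begin{proof}
We have $[h_{u,k},X^\pm_v(w)]=\pm\rho_{ij}\gamma_{uv}w^{k\tau_i/\tau_j}X_v^\pm(w)$ if $\rho_{ij}\mid k$, and the bracket is zero otherwise. For signs $\epsilon,\epsilon'$, bringing $X_u^\epsilon(z)X_v^{\epsilon'}(w)$ into normal order produces the factor $D_{ij}(z,w)^{\epsilon\epsilon'\gamma_{uv}}$. So the two operators commute whenever $\epsilon\epsilon'\gamma_{uv}\ge0$. As in the Frenkel--Kac construction for $\lie{sl}_2$, we also get $[x^+_{u,k},x^-_{u,l}]=h_{u,k+l}+k\delta_{k+l,0}$. Summing, and using $\sum_a\gamma_{(i,a),v}=c_{ij}/\rho_{ij}$, gives all the relations except the Serre relations.

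For $y\in F_\kappa$, the series $X^\pm_u(z_1)\cdots X^\pm_u(z_N)y$ is $\prod_{k<l}(z_k-z_l)^2$ times a series whose exponents are all at least $-M$, where $M$ is independent of $N$. Hence $(x^\pm_{u,0})^Ny=0$ for $N>M$. So $F_\kappa$ is a sum of finite--dimensional modules for the $\lie{sl}_2$ spanned by $x^\pm_{i,0},h_{i,0}$. For $i\ne j$, the operator $(\ad x^-_{i,0})^{1-c_{ij}}x^-_{j,l}$ commutes with $x^+_{i,0}$ and has negative weight $c_{ij}-2$. It therefore vanishes on every finite--dimensional submodule, and so is zero. The other Serre relation is proved in the same way.

Finally, normal ordering gives
\begin{equation}\label{corr}
\begin{split}
X^-_{u_1}(z_1)\cdots X^-_{u_N}(z_N)1={}&\prod_kz_k^{-\kappa_{u_k}}\prod_{k<l}D_{i_ki_l}(z_k,z_l)^{\gamma_{u_ku_l}}\\
&\times\exp\Big(-\sum_{u,\ k>0}\frac{h_{u,-k}\,\ps_{u,k}}k\Big)\mathsf e_{u_1}^{-1}\cdots\mathsf e_{u_N}^{-1},
\end{split}
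\end{equation}
where $i_k$ is the colour of $u_k$ and $\ps_{u,k}=\sum_{l:\,u_l=u}z_l^k$. In $X_i(z)^r1$ only the terms with distinct $u_1,\dots,u_r$ survive, so the pole at $z=0$ has order at most $\kappa_{i,1}+\cdots+\kappa_{i,r}$. The same bound holds for $A_i(z)^r1$, since $X_i(z)-A_i(z)$ is a power series commuting with $X_i(z)$. The remaining relations of $V(\kappa)$ are immediate.
\end{proof}

A \emph{$\kappa$--letter} is a pair $(n,g)$, where $n$ is a multipartition supported in $\tilde I_1$ and $g$ is a monomial in the symbols $\ps_{(i,a),k}$ with $1\le k\le n_{i,a}-n_{i,a+1}$. List the variables so that $i_1\le\cdots\le i_N$. Generators $\mathsf e_u$ of the same colour commute, so the last factor of \eqref{corr} depends only on how often each $u$ occurs. Taking a coefficient in \eqref{corr}, we attach to the letter a homogeneous element of $B(\kappa)$ with rational function
\begin{equation}\label{letter}
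\sum_{(u_1,\dots,u_N)}g\ \prod_kz_k^{-\kappa_{u_k}}\prod_{k<l}D_{i_ki_l}(z_k,z_l)^{\gamma_{u_ku_l}}.
\end{equation}
The sum is over the sequences in which $u_k$ has colour $i_k$ and each $u$ occurs $n_u$ times.

\subsection{A basis of $B(\lambda)$}\label{basis}
Let $\lambda$ be supported in the first $P\ge0$ blocks. A \emph{letter of type $p$}, $1\le p\le P$, is a $\lambda[p-1,p]$--letter. A \emph{letter of type $\infty$} is a $0$--letter with $n\ne0$. A \emph{$(p,p')$--word} is a finite sequence of letters in which the letters of finite type have types $p+1,\dots,p'$, in this order.

For a $(p,p')$--word $w$, let $[w]$ be the product in $\bu(\lie N)^*$ of the elements attached to its letters. By \eqref{mult}, $[w]\in B(\lambda[p,p'])$. Placing the $r$-th letter of $w$ in the $r$-th block gives a family $n(w)=(n_u)_{u\in\tilde I}$ and a monomial $g(w)$ in the $\ps_{u,k}$, $u\in\tilde I$. The generators of $\lie N$ are primitive, and $\gamma$ vanishes between different blocks. So the rational function of $[w]$ is again given by \eqref{letter}, with $n(w)$, $g(w)$ and the concatenation of the $\kappa$'s.

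Call $w$ \emph{standard} if its letters of type $\infty$ come last, $\pi=n(w)$ is a multipartition, and $g(w)$ involves only the \emph{standard symbols} $\ps_{(i,a),k}$, $k\le\pi_{i,a}-\pi_{i,a+1}$. Standard $(p,p')$--words correspond bijectively to pairs consisting of a multipartition $\pi$ and a monomial in its standard symbols. Note that \emph{a word is standard if and only if each pair of adjacent letters is standard}.

\begin{lem} Let $w$ be a $(0,P)$--word, and let $\pi$ be obtained by sorting $n(w)$ in each colour.
\begin{enumerate}
\item $\varphi_\nu([w])=0$ unless $\nu\trianglelefteq\pi^\tr$.
\item Suppose that $n(w)=\pi$ and that the letters of type $\infty$ come last. Then for $\nu=\pi^\tr$ we have $\varphi_\nu([w])=\big(\prod\nu_{i,c}!\big)\Delta_{\lambda,\nu}\,\overline{g(w)}$, where the bar is the substitution $\overline\ps_{(i,a),k}=\sum_{c:\,\nu_{i,c}\ge a}y_{i,c}^k$.
\item For $\nu=\pi^\tr$, the images of the standard symbols freely generate $R_\nu$. Any $\overline\ps_{(i,a),k}$ is a polynomial in the images of the standard symbols $\ps_{(i,a),l}$ with $l\le k$ and $\ps_{(i,b),l}$ with $b>a$.
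\end{enumerate}
\end{lem}
\begin{proof}
A term of \eqref{letter} is killed by $\varphi_\nu$ if two variables of one group receive the same $u$. For a surviving term, counting the variables in the first $c$ groups of colour $i$ gives $\nu_{i,1}+\cdots+\nu_{i,c}\le\sum_a\min(c,n_{i,a})$. This proves (i). In (ii) all these inequalities are equalities, so a group of size $r$ must receive exactly $(i,1),\dots,(i,r)$. There are $\prod\nu_{i,c}!$ such terms, and by \eqref{Gamma} each equals $\Delta_{\lambda,\nu}\overline{g(w)}$.

For (iii), observe that $\overline\ps_{(i,a),k}-\overline\ps_{(i,a+1),k}$ is the $k$-th power sum of the $\pi_{i,a}-\pi_{i,a+1}$ variables $y_{i,c}$ with $\nu_{i,c}=a$. The claim follows from Newton's identities, by descending induction on $a$.
\end{proof}

\begin{prop} The elements $[w]$, where $w$ runs over the standard $(0,P)$--words, form a basis of $B(\lambda)$.
\end{prop}
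\begin{proof}
Work in a fixed $Q$--degree. Given a non--trivial linear combination of these elements, let $\nu$ be the largest $n(w)^\tr$ that occurs. By the lemma, $\varphi_\nu$ does not kill the combination. This proves independence.

Let $0\ne\xi\in B(\lambda)$. Since $\varphi_\nu$ is injective when all parts of $\nu$ equal one, there is a largest $\nu$ with $\varphi_\nu(\xi)\ne0$. By Proposition \ref{upb} and the lemma, we can subtract from $\xi$ a combination of standard $[w]$ with $n(w)=\nu^\tr$ so that the difference is killed by $\varphi_{\nu'}$ for all $\nu'\ge\nu$. Induction on $\nu$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i) and (ii)}
Give a variable of colour $i$ the degree $\tau_i$. If $\xi$ is supported in $\bz$--degree $s$, then $f_\xi$ is homogeneous of degree $-s-\sum_k\tau_{i_k}$. By \eqref{letter}, a standard word with $n(w)=\pi$ therefore has
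$$s=\sum_{i,a}\tau_i\lambda_{i,a}\pi_{i,a}-E(\pi)-\deg g(w).$$
Proposition \ref{basis} now gives $\ch\Ind V(\lambda)=Z_\lambda$. In particular $\ch S=Z_0$, and (i) follows from \eqref{pbw}.

The homomorphism $\res$ kills the letters of type $\infty$, because $V(0)=\bc$. It sends a letter of type $p$ into $V(\lambda[p-1,p])^*$, and it maps $B(\lambda)$ onto $V(\lambda)^*$. Hence Proposition \ref{basis} shows that the multiplication
$$V(\lambda[0,1])^*\otimes\cdots\otimes V(\lambda[P-1,P])^*\to V(\lambda)^*$$
is surjective. Its transpose is the map in (ii).\qed

\section{The resolution}\label{resol}

\subsection{A straightening law}\label{str}
The degree of a word is the sum of the $Q\times\bz$--degrees of its letters. There are finitely many $(p,p')$--words of each degree, and we order them as follows.

Choose a total order on the pairs (type, $n$) in which a smaller type is higher and, for a fixed type, a larger value of $\sum_un_u$ is higher. Order $\tilde I$ first by block, then by colour, then by the second coordinate. Declare $\ps_{u,k}>\ps_{u',k'}$ if $u$ precedes $u'$, or if $u=u'$ and $k>k'$, and order monomials lexicographically. For distinct $(p,p')$--words $w,w'$ of the same degree, write $w\prec w'$ if the first of the following comparisons that is not a tie holds:
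\begin{itemize}
\item[(a)] $\sum_un_u(w)^2<\sum_un_u(w')^2$;
\item[(b)] the sequence of pairs (type, $n$) of $w$ is lexicographically lower than that of $w'$;
\item[(c)] $g(w)>g(w')$.
\end{itemize}
In (b) neither sequence is a proper initial segment of the other, since letters of type $\infty$ have non--zero $Q$--degree. Thus $\prec$ is a total order, and $w\prec w'$ implies $w_1ww_2\prec w_1w'w_2$.

\begin{lem} If the $(p,p')$--word $w$ is not standard, then $[w]$ is a linear combination of elements $[w']$ with $w'$ standard and $w'\succ w$.
\end{lem}
\begin{proof}
Expand $[w]$ in the basis of $B(\lambda[p,p'])$ given by Proposition \ref{basis}, and let $\pi$ be the sorted form of $n(w)$. We claim that every $w'$ in the expansion satisfies $n(w')\trianglerighteq\pi$. If not, let $\nu$ be the largest $n(w')^\tr$ among the words that fail this. Then $\nu\not\trianglelefteq\pi^\tr$, so $\varphi_\nu([w])=0$. By Lemma \ref{basis}(i) and the choice of $\nu$, only the words with $n(w')^\tr=\nu$ contribute to $\varphi_\nu$ of the expansion. Their contribution is non--zero by Lemma \ref{basis}(ii) and (iii). This contradiction proves the claim.

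If $n(w')\ne\pi$, then $w\prec w'$ by (a), since the sum of squares increases strictly along the dominance order.

Suppose that $n(w')=\pi$, so that (a) is a tie. If the sequences in (b) differ, consider the first position where they do. The letter of $w'$ there has the smallest type not yet used up, and in each colour $i$ it carries the $\check d_i$ largest of the remaining entries. So it is higher than the letter of $w$, and $w\prec w'$.

If the sequences agree, apply $\varphi_{\pi^\tr}$. By Lemma \ref{basis}, the words $w'$ with $n(w')=\pi$ are found by expressing $\overline{g(w)}$ in the standard symbols. Since $w$ is not standard, $g(w)$ contains a non--standard symbol. By Lemma \ref{basis}(iii), each such symbol is replaced by a polynomial in strictly smaller symbols. Hence $g(w')<g(w)$, and $w\prec w'$ by (c).
\end{proof}

\subsection{The bar complex of the induced modules}\label{bar}
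For $p<p'$ put $B_{pp'}=B(\lambda[p,p'])$. Let $B_{pp}$ be the sum of the components of $B(0)$ of non--zero $Q$--degree. In both cases the non--empty standard $(p,p')$--words index a basis. For $\ell\ge1$ set
$$\mathcal B_\ell=\bigoplus_{0=p_0\le p_1\le\cdots\le p_\ell=P}B_{p_0p_1}\otimes\cdots\otimes B_{p_{\ell-1}p_\ell}.$$
By \eqref{mult} this is a complex, with differential the sum over $j$ of $(-1)^j$ times the multiplication of the factors $j$ and $j+1$.

\begin{prop} $H_\ell(\mathcal B)=0$ for $\ell<P$.\end{prop}
\begin{proof}
We follow \cite{P}, and work in one degree. A basis of $\mathcal B_\ell$ is indexed by the $(0,P)$--words $w$ together with a division of $w$ into $\ell$ non--empty standard pieces. By Lemma \ref{str}, the basis elements with $w\succeq w_0$ span a subcomplex for each $w_0$. These subcomplexes form a finite filtration.

Consider the subquotient belonging to a word $w$. Its basis is indexed by the sets of cuts between adjacent letters that include a cut at every non--standard pair. Its differential removes, with alternating signs, one cut at a standard pair. If $w$ has a standard pair of adjacent letters, this is the augmented chain complex of a simplex, up to signs and a shift, and it is acyclic. Otherwise it is one--dimensional and lies in the term whose index $\ell$ is the number of letters of $w$. That number is at least $P$.
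\end{proof}

\subsection{Proof of Theorem \ref{main}(iii)}
The graded dual of $\mathcal C^\bullet$ is the complex $\mathcal C_\bullet$ with
$$\mathcal C_\ell=\bigoplus_{0=p_0<\cdots<p_\ell=P}V(\lambda[p_0,p_1])^*\otimes\cdots\otimes V(\lambda[p_{\ell-1},p_\ell])^*,$$
and with differential given by the same formula as for $\mathcal B$. Since $\res$ is multiplicative and kills each $B_{pp}$, it defines a chain map $\mathcal B\to\mathcal C_\bullet$.

The subspace $S$ of Section \ref{ind} is a subcoalgebra of $\bu(\lie N)$. Applying the counit to $S$ therefore gives a graded projection $\bu(\lie N)=S\otimes\bu(\lie n)\to\bu(\lie n)$ which is a map of coalgebras and of right $\bu(\lie n)$--modules. Its transpose $\iota$ is an algebra homomorphism. It maps $V(\mu)^*$ into $B(\mu)$ for every $\mu$, and $\res\circ\,\iota$ is the identity. Thus $\iota$ defines a chain map $\mathcal C_\bullet\to\mathcal B$ that exhibits $\mathcal C_\bullet$ as a direct summand of $\mathcal B$.

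By Proposition \ref{bar}, $H_\ell(\mathcal C_\bullet)=0$ for $\ell<P$. All homogeneous components of $\mathcal C^\bullet$ are finite--dimensional, so (iii) follows by duality.\qed

\begin{cor}\hfill
\begin{enumerate}
\item For $P\ge2$, the image of $V(\lambda)$ in $\mathcal C^P$ is the intersection, over $1\le p<P$, of the submodules obtained by replacing the factors $p$ and $p+1$ with $V(\lambda[p-1,p+1])$.
\item For each $i\in I$, the commutative algebra $\bigoplus_{k\ge0}KR(k\check d_i\omega_i)^*$, graded by $k$, is Koszul.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{main}(ii), every summand of $\mathcal C^\bullet$ is a submodule of $\mathcal C^P$. Part (i) is trivial for $P=2$. For $P\ge3$, induction shows that an element of the intersection lies in $V(\lambda[0,p])\otimes V(\lambda[p,P])$ for every $p$. It thus defines a cocycle in $\mathcal C^2$, and this cocycle comes from $V(\lambda)$. For (ii), take $V(\lambda)=KR(P\check d_i\omega_i)$. Then $\mathcal C_\bullet$ is the degree $P$ part of the bar complex of the algebra.
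\end{proof}

\section{Proof of Proposition \ref{upb}}\label{pfupb}

\subsection{Locality}\label{loc}
Fix $i\ne j$, and abbreviate
$$A=A_i(z),\qquad A'=X_i(z)-A_i(z),\qquad Y=X_j(w),\qquad \Pi=D_{ij}(z,w)^{|c_{ij}|/\rho_{ij}}.$$

\begin{lem} In $\lie L$ we have $\Pi\,[X_i(z),Y]=0$, and $\Pi(\ad A)^bY=\Pi(-\ad A')^bY$ for all $b\ge0$.\end{lem}
\begin{proof}
The elements $x^\pm_{i,k},h_{i,k}$ with $k\ge0$ give an adjoint action of $\lie{sl}_2[t]$ on $\lie L[[w^{\pm1}]]$, which commutes with multiplication by $w$. The vector $Y$ satisfies the hypotheses of Lemma \ref{gar} with $n=|c_{ij}|$. For all $k\in\bz$ we have $[h_{i,k},Y]=\chi_kY$, where $\chi_k=nw^{k\tau_i/\tau_j}$ if $\rho_{ij}\mid k$ and $\chi_k=0$ otherwise. Since $z^n\exp(-\sum_{k>0}\chi_kz^{-k}/k)=\Pi$, that lemma shows that
$$G_b:=\Pi(\ad A)^bY\quad\text{is a polynomial in $z$}.$$
Taking $b=1$ gives $\operatorname{Res}_z\Pi[X_i(z),Y]=0$. Applying $\ad h_{i,k}$ then gives $\operatorname{Res}_zz^k\Pi[X_i(z),Y]=0$ for every $k\in\bz$. This is the first assertion.

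Put $G'_b=\Pi(-\ad A')^bY$, a power series in $z$. We have $G_0=G_0'$; assume that $G_b=G'_b$. Each coefficient of the polynomial $G_b$ is obtained from $Y$ by means of powers of $w$ and the operators $\ad x^-_{i,k}$. These commute with $\Pi\ad X_i(z)$, so $\Pi(\ad A+\ad A')G_b=0$. This says that $\Pi G_{b+1}=\Pi G'_{b+1}$. The constant term of $\Pi$ in $z$ is a power of $w$ up to sign, so multiplication by $\Pi$ is injective on power series in $z$. Hence $G_{b+1}=G'_{b+1}$.
\end{proof}

\subsection{Proof of part (i)}\label{rat}
Call $y\in\Ind V(\lambda)$ \emph{smooth} if each $X_i(z)y$ involves only finitely many negative powers of $z$. The generator $v$ is smooth. If $y$ is smooth, then so is $x^-_{j,k}y$. Indeed, the case $i=j$ is clear, and for $i\ne j$ the series $\Pi X_i(z)Yy=\Pi YX_i(z)y$ is bounded below in $z$. As $\Pi\equiv z^{|c_{ij}|}\pmod w$ and $Yy$ is bounded below in $w$, induction on the power of $w$ shows that each $w$--coefficient of $X_i(z)Yy$ is bounded below in $z$. Thus all vectors are smooth.

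We may assume that $\xi$ is homogeneous. Multiply $\xi(X_{i_1}(z_1)\cdots X_{i_N}(z_N))$ by the polynomials $\Pi$ belonging to all pairs of variables of different colours. By Lemma \ref{loc} the product does not depend on the order of the operators. Since any operator can be placed last, the product is bounded below in every variable. Being homogeneous, it is a Laurent polynomial. This proves (i).

\subsection{Proof of part (ii)}
By smoothness, $X_i(z)^r$ is well defined on $\Ind V(\lambda)$. For $i\ne j$, the binomial formula gives
\begin{align*}
X_i(z)^rY&=\sum_{a+b+c=r}\frac{r!}{a!\,b!\,c!}\,(A')^a\big((\ad A)^bY\big)A^c,\\
YX_i(z)^r&=\sum_{a+b+c=r}\frac{r!}{a!\,b!\,c!}\,(A')^a\big((-\ad A')^bY\big)A^c.
\end{align*}
Hence $\Pi\,[X_i(z)^r,Y]=0$ by Lemma \ref{loc}. Moreover, the defining relations of $V(\lambda)$ show that $X_i(z)^rv$ has a pole of order at most $\lambda_{i,1}+\cdots+\lambda_{i,r}$.

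Now set $r$ variables of colour $i$ equal to $y$ in $f_\xi$, and repeat the argument of Section \ref{rat} with the operator $X_i(y)^r$. In the denominator of the resulting function, $y$ occurs with exponent at most $\lambda_{i,1}+\cdots+\lambda_{i,r}$. For each variable $w$ of colour $j\ne i$, the factor $D_{ij}(y,w)$ occurs with exponent at most $|c_{ij}|/\rho_{ij}$.

Consequently, for two groups of colours $i\ne j$ and sizes $r,s$, the exponent of $D_{ij}(y_{i,c},y_{j,c'})$ in the denominator of $\varphi_\nu(f_\xi)$ is at most $s|c_{ij}|/\rho_{ij}$. By symmetry it is also at most $r|c_{ji}|/\rho_{ji}$, and so at most $-\Gamma_{ij}(r,s)$.

It remains to find the zeros. Fix $i$ and $c$. Specialize the other colours according to $\nu$, and specialize the first $c$ groups of colour $i$. Call the result $f$, and let $z$ be a remaining variable of colour $i$. Setting $z=y_{i,c}$ in $f$ gives $\varphi_{\nu'}(f_\xi)$ for some $\nu'>\nu$, which is zero. Differentiate this identity with respect to $y_{i,c}$. By the symmetry of $f_\xi$, we find that $\partial f/\partial z$ also vanishes at $z=y_{i,c}$. So $(y_{i,c}-z)^2$ divides the numerator of $f$ for every remaining $z$. After the other groups are specialized, $(y_{i,c}-y_{i,c'})^{2\nu_{i,c'}}$ divides the numerator of $\varphi_\nu(f_\xi)$ for all $c'>c$.

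The variables $y_{i,c}$ and the polynomials $D_{ij}(y_{i,c},y_{j,c'})$ are pairwise coprime, so $\varphi_\nu(f_\xi)/\Delta_{\lambda,\nu}$ is a polynomial. It lies in $R_\nu$, because numerator and denominator are both invariant.\qed

\section{The algebra $\lie g\otimes\bc[t]$ and concluding remarks}

\subsection{The embedding theorem characterizes finite type}\label{dich}
Let $KR^\flat(m\omega_i)$ be the $\lie g[t]$--module with the defining relations of $KR(m\omega_i)$, where $x^\pm_{j,k}=x^\pm_j\otimes t^k$ and $h_{j,k}=h_j\otimes t^k$. It is integrable over $\lie g$. For any decomposition $m=m_1+\cdots+m_k$ there is a canonical homomorphism
\begin{equation}\label{flat}
KR^\flat(m\omega_i)\to KR^\flat(m_1\omega_i)\otimes\cdots\otimes KR^\flat(m_k\omega_i).
\end{equation}
In finite type, Lemma \ref{curr} and Theorem \ref{main} show that every $m$ has a decomposition with all $m_j\le\check d_i$ for which \eqref{flat} is injective. In all other types no bound on the $m_j$ is possible.

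\begin{thm} Suppose that $C$ is indecomposable and not of finite type, and let $i\in I$, $N\in\bn$. If $m$ is sufficiently large, then \eqref{flat} is non--injective for every decomposition with all $m_j\le N$.
\end{thm}
\begin{proof}
Let $\lie a\subset\lie g[t]$ be the subalgebra spanned by $\lie b\otimes\bc[t]$, where $\lie b$ is the standard Borel subalgebra, and by the spaces $\lie g_{-\alpha}\otimes t^{k}$ with $\alpha>0$ and $k\ge\varepsilon_i(\alpha)$. The defining relations say that $\lie a$ acts on $v$ by a character, and that $(x_i^-)^{m+1}v=0$. In the module induced from this character, $(x_i^-)^{m+1}v$ is killed by all $x^+_{j,k}$ and by all $h_{j,k}$ with $k>0$. So the submodule it generates has only $Q$--degrees $-\beta$ with $\varepsilon_i(\beta)>m$. By the PBW theorem, for $0\ne x\in\lie g_{-\alpha}$ we have
\begin{equation}\label{nonzero}
(x\otimes t^s)v\ne0\ \text{ in }KR^\flat(m\omega_i)\qquad\text{if}\quad s<\varepsilon_i(\alpha)\le m.
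\end{equation}
It therefore suffices to find $0\ne x\in\lie g_{-\alpha}$ and $0\le s<\varepsilon_i(\alpha)$ such that $(x\otimes t^s)v=0$ in $KR^\flat(m'\omega_i)$ for all $m'\le N$.

\emph{Indefinite type.} By \cite[Theorem 5.6(c) and Proposition 5.5]{K}, there is a positive imaginary root $\eta$ of full support with $\eta(h_i)<0$, and $(N+1)\eta$ is a root. Hence, for the copy of $\lie{sl}_2$ at the node $i$, the algebra $\lie g$ contains a simple submodule $W$ of highest weight $c>N$, with highest weight vector $y\in\lie g_{-\beta}$ for some $\beta>0$. Put $s=\varepsilon_i(\beta)+N$.

Let $W'\subset KR^\flat(m'\omega_i)$ be the $\lie{sl}_2$--submodule generated by $v$. The map $z\otimes v'\mapsto(z\otimes t^s)v'$ from $W\otimes W'$ to $KR^\flat(m'\omega_i)$ is a homomorphism of $\lie{sl}_2$--modules. It kills $(\ad x_i^-)^ly\otimes v$ for $0\le l\le N$, by the definition of $\lie a$. These vectors generate $W\otimes W'$. Indeed, $W\otimes v$ spans $W\otimes W'$ modulo the image of $x_i^-$, and the highest weights of $W\otimes W'$ are $c+m'-2l$ with $0\le l\le m'$. So the map is zero. Take $x=(\ad x_i^-)^cy$, for which $\varepsilon_i(\alpha)=\varepsilon_i(\beta)+c>s$.

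\emph{Affine type.} Let $\delta$ be the null root and $\beta$ a simple root of maximal length. By \cite[Proposition 6.3]{K}, $r\delta-\beta$ is a positive real root for some $r>0$, and $2\beta-r\delta$ is too long to be a root. The root vectors of $\pm\beta$ and $\pm(r\delta-\beta)$ thus define a homomorphism $\widehat{\lie{sl}}_2\to\lie g$. It sends the mode $x^+(n)$ to a non--zero vector of $\lie g_{\beta+nr\delta}$, and the canonical central element to a central element $K'$.

Let $M=KR^\flat(m'\omega_i)$ and $\ell=m'\omega_i(K')$. For $k>0$ the central element $K'\otimes t^k$ kills $v$, hence kills $M$. So $M$ is a restricted module of level $\ell$ for the affinization of $\lie{sl}_2[t]$, where the invariant form is that of $\lie{sl}_2$ evaluated at $t=0$. It is therefore a module for the corresponding vacuum vertex algebra \cite[\S6.2]{LL}. Let $\mathcal V$ be the quotient of this vertex algebra by the annihilator of $M$.

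Since $M$ is integrable over $\widehat{\lie{sl}}_2$, the $(\ell+1)$-st power of the field of $x^+$ vanishes on $M$ \cite[\S6.6]{LL}. That is, $x^+(-1)^{\ell+1}\mathbf 1=0$ in $\mathcal V$. The assignment
$$x^+\otimes t^k\mapsto(x^-\otimes t^k)(1),\qquad x^-\otimes t^k\mapsto(x^+\otimes t^k)(-1),\qquad h\otimes t^k\mapsto\ell\delta_{k,0}-(h\otimes t^k)(0)$$
defines an action of $\lie{sl}_2[t]$ on $\mathcal V$. For this action, Lemma \ref{gar} applies to $\mathbf 1$ with $n=\ell$. Its case $r=1$ gives $(x^+\otimes t^k)(-1)\mathbf 1=0$ for $k\ge\ell$. Thus $x^+(n)\otimes t^k$ acts as zero on $M$ for all $n\in\bz$ and $k\ge\ell$. Take $s=N\omega_i(K')$ and $x=x^+(-n)$, with $n$ so large that $\varepsilon_i(nr\delta-\beta)>s$.
\end{proof}

\subsection{The remaining twisted case}
By Lemma \ref{curr}, Theorem \ref{main} applies to the current algebra of every finite--dimensional simple Lie algebra, and to every twisted current algebra of a diagram automorphism except that of $\lie{sl}_{2n+1}$. In that case the generators $x^-_{n,k}$ attached to the short simple root do not commute with one another, and the arguments of Sections \ref{fock} and \ref{pfupb} do not apply. The character formula and the embedding for this algebra are proved in \cite{CM}. We have not proved the analogue of Theorem \ref{main}(iii) for it.

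\end{document}
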